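\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\rl}{\sqrt{\lambda}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{foliationA}{Foliation A}
\newtheorem*{foliationB}{Foliation B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Blowup profile for Jang's equation]{Blowup profile for solutions of Jang's equation at an arbitrary MOTS and its application to uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

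\begin{abstract}
We determine how a solution $f$ of Jang's equation blows up at a MOTS $\Sigma$, in every dimension and with no stability assumption. If the principal eigenvalue $\lambda$ is positive, then $e^{-\sqrt\lambda f}$ is a defining function for $\Sigma$, and we find its optimal order of regularity. If $\lambda=0$, then $f$ is a function of a smooth defining function. When $\Sigma$ is outermost, we compute the exact rate from the constant expansion foliation. In all cases two blowup solutions differ by a constant and a decaying term. As an application, we prove the uniqueness of blowup and Scherk-type solutions conjectured by Eichmair and Metzger.
\end{abstract}

\maketitle

\section{Preliminary and Main Results}\label{main}

This paper describes the solutions of Jang's equation that tend to infinity along a closed hypersurface. W.~Yu \cite{yu} found their blowup rate, up to a bounded error, when the hypersurface is a strictly stable marginally outer trapped surface (MOTS). We remove the stability assumption and obtain the profile up to a constant and a decaying error. The estimates are precise enough to settle the uniqueness question raised by M.~Eichmair and J.~Metzger \cite{em}.

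By an initial data set $(\M,g,k)$ we mean a smooth Riemannian manifold of dimension $n\geq2$ with a smooth symmetric $2$-tensor $k$. No energy condition is imposed. When the horizon is a boundary component of $\M$, we extend the data smoothly across it. Jang's equation \cite{jang} is
\begin{equation}\label{jang}
\J[f]=\Big(g^{ij}-\frac{f^if^j}{1+|\nabla f|^2}\Big)\Big(\frac{\nabla_i\nabla_jf}{\sqrt{1+|\nabla f|^2}}-k_{ij}\Big)=0 .
\end{equation}
Let $\Sigma\subset\M$ be a closed connected embedded hypersurface with unit normal $\nu$.

\begin{foliationA}
Near $\Sigma$ we use the coordinates $(p,\tau)\mapsto\exp_p(\tau\nu)$. Functions on $\Sigma$ are extended to be independent of $\tau$.
\end{foliationA}

A \emph{blowup solution at $\Sigma$} is a smooth solution of Eq.~\eqref{jang} on a collar $\{0<\tau<\tau_0\}$ such that $f\to+\infty$ as $\tau\to0$. The substitution $(f,k)\mapsto(-f,-k)$ reduces the case $f\to-\infty$ to this one.

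For a small function $h$ on $\Sigma$, let $\theta^+[h]$ be the outer expansion of the hypersurface $\{\tau=h(p)\}$, that is, its mean curvature plus the tangential trace of $k$. Then $\Sigma$ is a MOTS if $\theta^+[0]=0$. Its \emph{stability operator} $L$ is the linearization of $\theta^+$ at $0$. This operator equals $-\Delta_\Sigma$ up to lower order terms, and it need not be self-adjoint.

By \cite[Lemma 4.1]{ams}, $L$ has a real simple eigenvalue $\lambda$, the \emph{principal eigenvalue}, such that $\re\lambda'\geq\lambda$ for every eigenvalue $\lambda'$. The corresponding eigenfunctions $\beta$ of $L$ and $\beta^*$ of $L^*$ can be taken positive. We normalize them, and define the \emph{mean} of a function, by
\[
\int_\Sigma\beta^*=\int_\Sigma\beta\beta^*=1,\qquad \ov h=\int_\Sigma h\beta^* .
\]
Thus $\ov 1=\ov\beta=1$ and $\ov{Lh}=\lambda\ov h$. We call $\Sigma$ \emph{strictly stable} if $\lambda>0$ and \emph{degenerate} if $\lambda=0$. The spectrum of $L$ is discrete and infinite \cite{agmon}. For $\lambda\geq0$ we put
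\begin{equation}\label{kappa}
\kappa=\min\{\re\sqrt{\lambda'}:\ \lambda'\neq\lambda\text{ is an eigenvalue of }L\}.
\end{equation}
Since $2(\re\sqrt{\lambda'})^2=|\lambda'|+\re\lambda'$, the minimum is attained and $\kappa>\rl$.

We also need the foliation by hypersurfaces of constant expansion, cf.\ \cite{galloway,zhao}.

\begin{foliationB}
Let $\Sigma$ be a MOTS with $\lambda\geq0$. For small $s$, the leaf $\Sigma_s=\{\tau=h_s(p)\}$ and the number $\vartheta(s)$ are defined by
\[
\theta^+[h_s]\equiv\vartheta(s),\qquad \ov{h_s}=s,\qquad h_0=0 .
\]
We regard $s$ as a function near $\Sigma$, and we put $\Theta(s)=\int_0^s\vartheta$.
\end{foliationB}

The leaves exist by the implicit function theorem, because the operator $(h,t)\mapsto(Lh-t,\ov h)$ is injective and has index zero. At $s=0$ we have $\vartheta'=\lambda$ and $L\partial_sh_s=\lambda$. Hence $\partial_sh_s=\beta$ there if $\lambda=0$, and $\partial_sh_s>0$ by the maximum principle if $\lambda>0$. So the leaves form a foliation.

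A \emph{defining function of class $C^r$} is a function on a collar $\{0\leq\tau<\tau_1\}$ which is $C^r$ up to $\Sigma$, vanishes on $\Sigma$, and has positive $\tau$-derivative. For non-integer $r$, $C^r$ is the H\"older class. We can now state the results.

\begin{theorem}\label{thm1}
Let $f$ be a blowup solution at $\Sigma$. Then $\Sigma$ is a MOTS with $\lambda\geq0$, and the following holds.

(1) Suppose $\lambda>0$, and put $r_*=\kappa/\rl>1$. Then $e^{-\rl f}$ is a defining function of class $C^r$ for every $r<r_*$. There is a constant $c$ such that, whenever $0<\gamma\leq1$ and $\gamma<r_*-1$,
\begin{gather}
f=-\frac1{\rl}\log\frac\tau\beta+c+O(\tau^\gamma),\label{expansion}\\
\tau\partial_\tau f=-\frac1{\rl}+O(\tau^\gamma),\qquad d_pf=\frac1{\rl}\,d\log\beta+O(\tau^\gamma).\label{gradient}
\end{gather}

(2) Suppose $\lambda=0$. Then there are a $C^\infty$ defining function $\rho=\tau/\beta+O(\tau^2)$, a function $W\in C^\infty[0,a_0]$ which is positive on $(0,a_0]$, and a constant $c$, such that near $\Sigma$
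\begin{equation}\label{exact}
f=c+\int_\rho^{a_0}\frac{da}{\sqrt{W(a)}} .
\end{equation}
Under Foliation B we have
\begin{gather}
f=c+\int_s^{a_0}\frac{da}{\sqrt{W(a)}}+o(1),\qquad |\nabla f|=\frac{1+o(1)}{\beta\sqrt{W(s)}},\label{inB}\\
|W(s)-2\Theta(s)|\leq Cs\int_0^s|\vartheta| .\label{WTheta}
\end{gather}
\end{theorem}

If $\Sigma$ is outermost, then no leaf $\Sigma_s$ with $s>0$ is a MOTS, so $\vartheta$ has one sign for $s>0$. The next theorem therefore gives a single formula for all outermost MOTSs, however degenerate they are.

\begin{theorem}\label{thm2}
Let $f$ be a blowup solution at $\Sigma$, and suppose that $\vartheta$ does not change sign on some interval $(0,s_0]$. Then $\Theta>0$ on that interval, and as $s\to0$
\begin{equation}\label{rate}
f=(1+o(1))\int_s^{s_0}\frac{da}{\sqrt{2\Theta(a)}},\qquad |\nabla f|=(1+o(1))\frac{|\nabla s|}{\sqrt{2\Theta(s)}} .
\end{equation}
If $\vartheta(s)=bs^m+O(s^{m+1})$ with $b\neq0$ and $m\geq2$, then $b>0$ and
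\begin{equation}\label{finite}
f=A\,\tau^{-\frac{m-1}2}+B\log\tau+c,\qquad A|_\Sigma=\frac1{m-1}\sqrt{\frac{2(m+1)\beta^{m-1}}{b}} .
\end{equation}
Here $A$ is a function that is smooth up to $\Sigma$, $B$ and $c$ are constants, and $B=0$ if $m$ is even.
\end{theorem}

With or without the sign condition, the singular part of $f$ depends only on the initial data.

\begin{theorem}\label{thm3}
Let $f$ and $\tilde f$ be blowup solutions at $\Sigma$. There is a constant $c$ such that
\[
f-\tilde f=c+O(e^{-\delta f})\qquad\text{for every }\delta<\kappa-\rl .
\]
If $f-\tilde f\leq c$ near $\Sigma$, then $f-\tilde f\equiv c$ near $\Sigma$.
\end{theorem}

The thresholds $r_*$ and $\kappa-\rl$ cannot be raised, and the sign condition in Theorem \ref{thm2} cannot be dropped.

\begin{theorem}\label{thm4}
(1) Every closed connected strictly stable MOTS carries blowup solutions $f,\tilde f$ such that $f-\tilde f\to0$ but $f-\tilde f$ is not $o(e^{-(\kappa-\rl)f})$. If $r_*$ is not an integer, then one of $e^{-\rl f}$, $e^{-\rl\tilde f}$ is not of class $C^r$ for any $r>r_*$.

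(2) Every smooth function $W=O(a^3)$ which is positive for $a>0$ occurs in Eq.~\eqref{exact} for some initial data set.

(3) There are two initial data sets with the same metric, the same degenerate MOTS, the same Foliation B and the same $\vartheta$, whose blowup solutions satisfy $f\geq e^{1/\tau}$ and $f\leq Ce^{1/(2\tau)}$, respectively, for small $\tau$.
\end{theorem}

For the application we allow future and past horizons to cross. A \emph{Scherk domain} is a connected open set $\Omega\subset\M$ which lies locally on one side of its boundary $\partial\Omega=\partial_+\Omega\cup\partial_-\Omega$. Here $\partial_\pm\Omega$ are compact smooth embedded hypersurfaces with common boundary $\Gamma=\partial_+\Omega\cap\partial_-\Omega$, and any of these sets may be empty. Near each point of $\Gamma$ we require coordinates $(y,\xi,\eta)\in\R^{n-2}\times\R\times\R$ in which
\begin{equation}\label{wedge}
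\Omega=\{|\eta|<\xi\},\qquad\partial_\pm\Omega=\{\eta=\pm\xi,\ \xi\geq0\}.
\end{equation}
A \emph{Scherk-type solution} is a smooth solution of Eq.~\eqref{jang} on $\Omega$ with two properties. It tends to $\pm\infty$ at each point of $\partial_\pm\Omega\setminus\Gamma$, and the closure of its graph is a smooth properly embedded hypersurface of $\M\times\R$ with boundary $\Gamma\times\R$. The second property is automatic when $\Gamma=\emptyset$.

\begin{theorem}\label{thm5}
Let $f$ and $\tilde f$ be Scherk-type solutions on the same Scherk domain $\Omega$. Suppose that $f-\tilde f\to0$ along every sequence in $\Omega$ that leaves all compact subsets of $\ov\Omega$. Then $f-\tilde f$ is constant. In particular, $f=\tilde f$ if $\ov\Omega$ is not compact.
\end{theorem}

\begin{remark}
Theorem \ref{thm5} applies to solutions that decay at an asymptotically flat end. Since $\M$ need not be complete, it also applies to solutions with given finite values on an outer boundary.
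\end{remark}

Section \ref{review} compares these results with earlier ones. Section \ref{end} contains the estimates on the cylindrical end. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{profile}, Theorem \ref{thm3} in Section \ref{dependence}, Theorem \ref{thm4} in Section \ref{sharp}, and Theorem \ref{thm5} in Section \ref{uniqueness}.

\section{Introduction and Review of Existing Results}\label{review}

In their proof of the Positive Mass Theorem, R.~Schoen and S.-T.~Yau \cite{sy} found that solutions of Eq.~\eqref{jang} may blow up, and that their graphs then approach cylinders over apparent horizons. These horizons are stable \cite{am}; see also \cite[Appendix B]{em}. So the first sentence of Theorem \ref{thm1} is known in low dimensions. J.~Metzger \cite{metzger} constructed solutions that blow up at an outermost MOTS. For $\lambda>0$ he showed that their distance to the cylinder at height $z$ is $O(e^{-\delta z})$ for every $\delta<\rl$, and that no $\delta>\rl$ is possible. The borderline rate was obtained by Yu.

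\begin{theorem}[\cite{yu}]
Let $f$ be a blowup solution at a strictly stable MOTS in a $3$-dimensional initial data set. Then near $\Sigma$ the function $f+\lambda^{-1/2}\log\tau$ and the tangential gradient of $f$ are bounded, and the normal derivative of $f$ is comparable to $\tau^{-1}$ in size.
\end{theorem}

Theorem \ref{thm1}(1) identifies the limits of all three quantities. For degenerate horizons, the closest result we know is due to Q.~Han and M.~Khuri. We state its special case for the classical Jang equation.

\begin{theorem}[{\cite[Theorem 1.1]{hk}}]
Let $(\M^3,g,k)$ be asymptotically flat with outermost apparent horizon boundary. Suppose that the relevant expansion of the level sets of $\tau$ lies between $c^{-1}\tau^l$ and $c\tau^l$, where $l\geq1$. Then there is a decaying solution of Eq.~\eqref{jang} such that, near the boundary, $|f|$ is comparable to $|\log\tau|$ if $l=1$ and to $\tau^{-(l-1)/2}$ if $l>1$.
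\end{theorem}

\begin{remark}
For $l>1$ this hypothesis forces $L1=0$, so that $\beta$ is constant. Theorem \ref{thm2} allows any $\beta$ and any order of degeneracy, including infinite order. It applies to every solution and gives the leading coefficient.
\end{remark}

Now let $(\M,g,k)$ be complete and asymptotically flat with $3\leq n\leq7$. Let $M_-$ and $M_+$ be the exteriors of the total future and past outer trapped regions with respect to a chosen end.

\begin{theorem}[{\cite[Proposition 3.1, Theorem 3.3]{em}}]\label{emthm}
If $\partial M_-$ and $\partial M_+$ are disjoint or meet transversely, then $M_-\cap M_+$ carries a Scherk-type solution which tends to zero in the chosen end.
\end{theorem}

Eichmair and Metzger conjecture at the start of \cite[Section 4]{em} that these solutions are unique, and in \cite[Section 5]{em} they prove a uniqueness result for $k\equiv0$. Theorem \ref{thm5} proves the conjecture for arbitrary $k$, in both cases of Theorem \ref{emthm}. If $M_-\cap M_+$ has a bounded component, uniqueness there is necessarily up to a constant. The preprint \cite[Theorem 5.15]{xu} states the weaker conclusion that two blowup solutions of the generalized Jang equation have bounded difference. We do not use it.

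Several ideas below come from elsewhere. Writing the graph over the cylinder goes back to \cite{sy,metzger}, and the use of geometric measure theory for Jang's equation follows Eichmair, cf.\ \cite{em}. The weighted linear estimate is of the type proved in \cite{an}. When $\lambda=0$, one expects the mean of the solution to obey a second order ODE. This is the principle of center manifold reduction for elliptic equations on cylinders \cite{kirch,mielke,cww}. The recent preprint \cite{split} applies that reduction, for a different purpose, to reflection-invariant equations whose stability operator has principal eigenvalue zero. Power rates caused by a degenerate linearization appear in \cite{as} for variational problems.

We do not construct a center manifold. We use the mean distance to the cylinder as an independent variable, and show that in this variable the solution is smooth up to the horizon.

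\section{Estimates on the Cylindrical End}\label{end}

We treat two situations together. In the first, $\Sigma$ is closed, $\Omega$ is a collar, and $f$ is a blowup solution at $\Sigma$. In the second, $f$ is a Scherk-type solution on $\Omega$, $\Sigma$ is a component of $\partial_+\Omega$, and $\nu$ points into $\Omega$.

If $\partial\Sigma\neq\emptyset$, we extend $\Sigma$ slightly in order to define Foliation A, and we give $L$ and $L^*$ Dirichlet conditions. The properties of $\lambda,\beta,\beta^*,\kappa$ listed in Section \ref{main} are equally standard in this case, and $\ov{Lh}=\lambda\ov h$ holds when $h$ vanishes on $\partial\Sigma$. By the Hopf lemma, $\beta$ is then comparable to $\dist(\cdot,\partial\Sigma)$.

Put $C_{z_0}=\Sigma\times[z_0,\infty)$. We increase $z_0$ whenever necessary. Fix $\alpha\in(0,1)$, and let $\|h\|_{j,z}$ be the $C^{j,\alpha}$ norm of $h$ on $\Sigma\times[z-1,z+1]$. As $z\to\infty$ we use the following terms.
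\begin{itemize}
\item $h=\OO(b(z))$ means that $\|h\|_{j,z}=O(b(z))$ for every $j$.
\item $h\to0$ \emph{smoothly} means that $\|h\|_{j,z}\to0$ for every $j$.
\item $h$ is \emph{subexponential} if $h=\OO(e^{\epsilon z})$ for every $\epsilon>0$.
\end{itemize}
The mean of a function on $C_{z_0}$ is taken at fixed $z$. On the cylinder, $\nabla$ denotes differentiation along $\Sigma$.

\subsection{Convergence to the Cylinder}

\begin{lemma}\label{graph}
There are a neighborhood $V$ of $\Sigma$ and a smooth function $u$ on some $C_{z_0}$ such that, in $V\times[z_0,\infty)$, the closure of the graph of $f$ is $\{\tau=u(p,z)\}$. We have $u=0$ over $\partial\Sigma$, while $u>0$ and $u_z<0$ over the interior of $\Sigma$. Moreover, $u\to0$ smoothly and $\Sigma$ is a MOTS.
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,\Sigma)$. Choose $V$ so small that $f$ is bounded above on $\Omega\cap V\cap\{d\geq\epsilon\}$ for each $\epsilon>0$. Inside $V\times\R$, let $N_t$ be the closure of the graph of $f-t$, and let $S_t\subset\Omega\times\R$ be the region below this graph. On bounded ranges of $z$, both sets lie in arbitrarily small neighborhoods of $\Sigma\times\R$ as $t\to\infty$.

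The unit vector field $X=(-\nabla f,1)/\sqrt{1+|\nabla f|^2}$ on $\Omega\times\R$ is the upward normal of every $N_t$. By Eq.~\eqref{jang} its divergence is bounded over $V$. Let $0\leq\varphi\in C_c^1(V\times\R)$, and let $\chi_\epsilon=\min\{1,(d/\epsilon-1)_+\}$. The divergence theorem for $\varphi\chi_\epsilon X$ on $S_t$ gives
\[
\int_{N_t}\varphi\chi_\epsilon\leq C_\varphi\,|S_t\cap\operatorname{supp}\varphi|+\frac1\epsilon\int_{(\Omega\cap\{\epsilon<d<2\epsilon\})\times\R}\varphi .
\]
Let $\epsilon\to0$ and then $t\to\infty$. Since $\Omega$ lies on one side of $\Sigma$, we get $\limsup\int_{N_t}\varphi\leq\int_{\Sigma\times\R}\varphi$. Conversely, for large $t$ the normal projection of $N_t$ covers any given compact subset of the interior of $\Sigma\times\R$. Hence $N_t$ converges to $\Sigma\times\R$ as a measure, with multiplicity one.

We use the following consequence of Allard's interior and boundary regularity theorems \cite{allard1,allard2}, which is valid in all dimensions. Suppose that smooth properly embedded hypersurfaces have uniformly bounded mean curvature and a fixed smooth boundary. If they converge with multiplicity one to a smooth hypersurface with the same boundary, then they converge to it locally as $C^{1,\alpha}$ graphs, up to the boundary.

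This gives $u$, with $u=0$ over $\partial\Sigma$ and $\|u\|_{1,z}\to0$. The function $u$ solves a quasilinear elliptic equation with smooth coefficients. Schauder estimates and interpolation show that $u\to0$ smoothly, and the limit of the equation is $\theta^+[0]=0$. Over the interior of $\Sigma$ the graph lies in $\Omega\times\R$, so $u>0$ and $f(p,u(p,z))=z$. Thus $u_z\neq0$ there, and $u_z<0$ because $u\to0$.
\end{proof}

Let us write down the equation for $u$. Put $\Phi=\tau-u(p,z)$ and $w=|d\Phi|$ on $\M\times\R$, and extend $k$ trivially in the vertical direction. Jang's equation says that the trace of $\operatorname{Hess}\Phi+wk$ over $\{\Phi=0\}$ vanishes. The terms containing $u_{zz}$ or $\nabla u_z$ are
\[
-\Big(1-\frac{u_z^2}{w^2}\Big)u_{zz}+\frac{2u_z}{w^2}\langle\nabla u,\nabla u_z\rangle ,
\]
where the inner product is that of the level set $\tau=u$. All other terms depend on $u_z$ only through $u_z^2$. Solving for $u_{zz}$, we obtain
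\begin{equation}\label{cyl}
\E[u]:=u_{zz}-\G[u,u_z^2]=0,\qquad \G[u,\zeta]=G(p,u,\nabla u,\nabla^2u,\zeta,\nabla\zeta).
\end{equation}
Here $G$ is smooth for small arguments, and
\begin{equation}\label{G0}
\G[u,0]=\sqrt{1+|\nabla u|^2}\;\theta^+[u].
\end{equation}
The linearization of $\E$ at $0$ is therefore
\[
P=\partial_z^2-L .
\]
Write $\E[u]=Pu-Q[u]$. Then $Q[0]=0$, and for small $u,\tilde u$
\begin{equation}\label{Q}
\|Q[u]-Q[\tilde u]\|_{j,z}\leq C\big(\|u\|_{j+2,z}+\|\tilde u\|_{j+2,z}\big)\|u-\tilde u\|_{j+2,z}.
\end{equation}

\subsection{Positive Solutions: Order Control}

We say that a linear second order operator is \emph{asymptotic to $P$} if its coefficients converge smoothly to those of $P$. The function $-u_z$ lies in the kernel of such an operator, by differentiating Eq.~\eqref{cyl}. So do $u$ itself and the difference of two solutions as in Lemma \ref{graph}, by the mean value theorem.

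\begin{lemma}\label{harnack}
Let $\phi$ be a smooth function on $C_{z_0}$ which vanishes over $\partial\Sigma$, is positive over the interior of $\Sigma$, and lies in the kernel of an operator asymptotic to $P$. Then $\lambda\geq0$, and
\begin{enumerate}
\item $\phi=\OO(\ov\phi)$, and $\phi/\ov\phi\to\beta$ smoothly;
\item for each $\epsilon>0$, $\phi\geq\beta e^{-(\rl+\epsilon)z}$ when $z$ is large;
\item if $\lambda=0$, then $\ov\phi'/\ov\phi\to0$ smoothly.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Harnack inequality up to the boundary \cite{bcn}. It bounds a positive solution with zero boundary values, on any compact set, by a constant times its value at a fixed interior point. Together with the interior Harnack inequality, it gives $\phi\leq C_T\ov\phi(z)$ on $\Sigma\times[z-T,z+T]$ for each $T$ and all large $z$. Schauder estimates then give $\phi=\OO(\ov\phi)$. They also show that, for any $z_i\to\infty$, a subsequence of $\phi(p,z_i+z)/\ov\phi(z_i)$ converges in $C^\infty_{\rm loc}$ to a nonzero element of the cone
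\[
\mathcal K=\{v\in C^\infty(\Sigma\times\R):\ Pv=0,\ v\geq0,\ v=0\text{ over }\partial\Sigma\}.
\]

We claim that $v=\ov v\beta$ for every $v\in\mathcal K$. The same estimates show that $\{v\in\mathcal K:\ov v(0)=1\}$ is compact in $C^1_{\rm loc}$. By the strong maximum principle, the Hopf lemma and translation invariance, there is $c_0>0$ such that $v\geq c_0\ov v\beta$ for all $v\in\mathcal K$. Also $\ov v''=\lambda\ov v$, so that $P(\ov v\beta)=0$. Given $v\neq0$, let $c\leq1$ be the largest number with $v\geq c\ov v\beta$. Then $v-c\ov v\beta\in\mathcal K$, and hence
\[
v-c\ov v\beta\geq c_0(1-c)\ov v\beta .
\]
This forces $c=1$. Since $v$ and $\ov v\beta$ have the same mean, the claim follows.

The equation $y''=\lambda y$ has a positive solution on $\R$ only if $\lambda\geq0$. Every such solution satisfies $|y'|\leq\rl\,y$. As the sequence $z_i$ was arbitrary, we obtain $\lambda\geq0$, (1), (3), and $\limsup|\ov\phi'/\ov\phi|\leq\rl$. Finally, (1) gives $\phi\geq\frac12\ov\phi\beta$ for large $z$, and (2) follows.
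\end{proof}

Taking $\phi=u$ shows that $\lambda\geq0$. This proves the first assertion of Theorem \ref{thm1}.

\subsection{Linear Estimate}

\begin{lemma}\label{linear}
Let $Y(p,z)$ and $\mu(z)$ be smooth and subexponential on $C_{z_0}$, with $\ov Y=0$ and $Y=0$ over $\partial\Sigma$. Fix $j\geq0$, and put
\[
R=PY+\mu\beta,\qquad E(z)=\|Y\|_{j+2,z}+\|\mu\|_{j,z}.
\]
\begin{enumerate}
\item If $\|R\|_{j,z}\leq o(1)E(z)+Ce^{-\gamma z}$ with $0\leq\gamma<\kappa$, then $E=O(e^{-\gamma z})$.
\item If $E$ is bounded and $\|R\|_{j,z}\leq o(1)\sup_{t\geq z}E(t)$, then $E=O(e^{-\gamma z})$ for every $\gamma<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\delta<\delta'<\kappa$. The functions of mean zero form an $L$-invariant subspace of $L^2(\Sigma)$, on which $\lambda$ is not an eigenvalue. By Eq.~\eqref{kappa}, the resolvent $(\sigma^2-L)^{-1}$ on this subspace is holomorphic in the strip $|\re\sigma|\leq\delta'$. It is bounded there by G\aa rding's inequality, because $\re\sigma^2\to-\infty$ at the ends of the strip.

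Let $Z$ be a compactly supported smooth function on $\Sigma\times\R$ with mean zero and zero boundary values. Using a partition of unity in $z$, write $PZ=\sum_{i\in\mathbb Z}F_i$ with $F_i$ supported in $|z-i|\leq1$. The Fourier--Laplace transform in $z$ gives $Z=\sum Z_i$, where $\widehat{Z_i}=(\sigma^2-L)^{-1}\widehat{F_i}$. By the Paley--Wiener and Plancherel theorems,
\[
\|e^{\delta'|z-i|}Z_i\|_{L^2}\leq C\|F_i\|_{L^2}.
\]
Summing over $i$ and applying Schauder estimates, we get
\begin{equation}\label{green}
\|Z\|_{j+2,z}\leq C\sum_ie^{-\delta'|z-i|}\|PZ\|_{j,i}.
\end{equation}

Since $\ov{PY}=0$, we have $\mu=\ov R$ and $PY=R-\ov R\beta$. Apply Ineq.~\eqref{green} to $Y$, cut off below $z_1-1$ and above $T$, and let $T\to\infty$. The terms from the upper cutoff tend to zero because $Y$ is subexponential. For $z\geq z_1$ we obtain
\begin{equation}\label{basic}
E(z)\leq C_1e^{-\delta z}+C_2\sup_{t\geq z_1}e^{-\delta|t-z|}\|R\|_{j,t},
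\end{equation}
where $C_2$ does not depend on $z_1$. Choose $z_1$ so large that the factor $o(1)$ in the hypothesis is at most $1/(2C_2)$ for $z\geq z_1$.

For (1), take $\delta>\gamma$ and put $E^*(z)=\sup_{t\geq z_1}e^{-\delta|t-z|}E(t)$. This is finite, and $(E^*)^*=E^*$. Ineq.~\eqref{basic} gives $E\leq Ce^{-\gamma z}+\frac12E^*$. Hence $E^*\leq Ce^{-\gamma z}+\frac12E^*$, which proves (1).

For (2), put $\hat E(z)=\sup_{t\geq z}E(t)$. This function is nonincreasing, so Ineq.~\eqref{basic} gives
\[
e^{\delta z}\hat E(z)\leq C_1+\tfrac12\sup_{z_1\leq t\leq z}e^{\delta t}\hat E(t).
\]
Thus $e^{\delta z}\hat E(z)\leq2C_1$. Since $\delta<\kappa$ was arbitrary, (2) follows.
\end{proof}

\section{Blowup Profile}\label{profile}

Let $a(z)=\ov u(z)$ be the mean distance to the cylinder at height $z$. It is positive, satisfies $a'<0$, and tends to zero smoothly. Lemma \ref{mode} and Propositions \ref{strict} and \ref{smooth} allow $\partial\Sigma\neq\emptyset$.

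\subsection{Strictly Stable Case}

\begin{lemma}\label{mode}
Let $0<\rl<\gamma<\kappa$. Suppose that $h\to0$ smoothly, $h=0$ over $\partial\Sigma$, and $Ph=\OO(e^{-\gamma z})$. Then $h=A_0\beta e^{-\rl z}+\OO(e^{-\gamma z})$ for some constant $A_0$.
\end{lemma}

\begin{proof}
The function $Y=h-\ov h\beta$ satisfies $PY=Ph-\ov{Ph}\beta$. Lemma \ref{linear}(1) with $\mu=0$ gives $Y=\OO(e^{-\gamma z})$. The mean solves $\ov h''-\lambda\ov h=\ov{Ph}$ and tends to zero. Therefore
\[
\ov h(z)=A_0e^{-\rl z}+\frac1{\rl}\int_z^\infty\sinh\big(\rl(t-z)\big)\,\ov{Ph}(t)\,dt .\qedhere
\]
\end{proof}

\begin{proposition}\label{strict}
Let $\lambda>0$, and let $I$ be the largest integer less than $r_*$. There are smooth functions $v_1=\beta,v_2,\dots,v_I$ on $\Sigma$, depending only on the initial data, and a constant $A_0>0$ such that
\[
u=\sum_{i=1}^Iv_i\rho^i+\OO(\rho^r)\quad\text{for every }r<r_*,\qquad\text{where }\rho=A_0e^{-\rl z}.
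\]
\end{proposition}

\begin{proof}
By Lemma \ref{harnack}(1) and Ineq.~\eqref{Q}, $Pu=\OO(a^2)$. Taking the mean gives $a''=(\lambda+o(1))a$. The maximum principle then shows that $a=O(e^{-\gamma z})$ for every $\gamma<\rl$. Choose such a $\gamma$ with $\rl<2\gamma<\kappa$. Lemma \ref{mode} gives
\[
u=A_0\beta e^{-\rl z}+\OO(e^{-2\gamma z}),
\]
and $A_0>0$ by Lemma \ref{harnack}(2).

Let $v=\sum_{i\leq I}v_i\rho^i$. Since $\partial_z=-\rl\rho\partial_\rho$, the expression $\E[v]$ is a smooth function of $(p,\rho)$. Its Taylor coefficient of order $i\leq I$ is $(i^2\lambda-L)v_i$ plus a function determined by $v_1,\dots,v_{i-1}$. For $2\leq i\leq I$ we have $\rl<i\rl<\kappa$, so $i^2\lambda$ is not an eigenvalue. Starting from $v_1=\beta$, there is thus exactly one choice of the $v_i$, vanishing on $\partial\Sigma$, such that $\E[v]=\OO(\rho^{I+1})$.

Put $h=u-v$. We know that $h=\OO(\rho^r)$ for some $r>1$. For any such $r$, Ineq.~\eqref{Q} gives $Ph=\OO(\rho^{r+1}+\rho^{I+1})$. Since $I+1\geq r_*$, Lemma \ref{mode} yields $h=\OO(\rho^{r'})$ for all $r'<\min\{r+1,r_*\}$. The leading term in that lemma vanishes because $h=o(\rho)$. Finitely many repetitions complete the proof.
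\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
The remainder in Proposition \ref{strict} satisfies $|\nabla^i\partial_\rho^lh|\leq C\rho^{r-l}$ for all $i,l$ and all $r<r_*$. So $u$ is a $C^r$ function of $(p,\rho)$ up to $\rho=0$ for every $r<r_*$, and $\partial_\rho u=\beta>0$ at $\rho=0$. By the inverse function theorem, $\rho=A_0e^{-\rl f}$ is a defining function of class $C^r$.

For $\gamma$ as in the theorem we have $\tau=u=\beta\rho+\OO(\rho^{1+\gamma})$. This gives Eq.~\eqref{expansion}. Eq.~\eqref{gradient} follows from $\partial_\tau f=1/u_z$ and $d_pf=-d_pu/u_z$.
\end{proof}

\subsection{Degenerate Case: Regularity}

Let $\lambda=0$. Lemma \ref{harnack} for $\phi=-u_z$ gives
\begin{equation}\label{slow}
u_z/a'\to\beta\quad\text{and}\quad\psi:=a''/a'\to0\qquad\text{smoothly}.
\end{equation}
In particular, $1/a'$ is subexponential. We take $a$ as the independent variable and define $U$ and $W$ by
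\[
U(p,a(z))=u(p,z),\qquad W(a(z))=a'(z)^2 .
\]
They are defined for $0<a\leq a_0:=a(z_0)$. Write $U_l=\partial_a^lU$ and $W_l=\partial_a^lW$. We keep measuring these functions on the cylinder, through the substitution $a=a(z)$. We have
\begin{equation}\label{chain}
\partial_z=a'\partial_a,\qquad\partial_z^2=W\partial_a^2+\tfrac12W_1\partial_a,\qquad W_1\partial_a=2\psi\partial_z .
\end{equation}
Eq.~\eqref{cyl} becomes
\begin{equation}\label{UW}
WU_2+\tfrac12W_1U_1=\G[U,\zeta],\qquad\zeta=WU_1^2,\qquad\ov U=a .
\end{equation}
It is essential that $\sqrt W$ does not occur here. This is because $\G$ depends on $u_z$ only through $u_z^2$.

\begin{proposition}\label{smooth}
The functions $U$ and $W$ extend smoothly to $a=0$. At $a=0$ they satisfy $U=0$, $U_1=\beta$ and $W=W_1=W_2=0$.
\end{proposition}

\begin{proof}
By \eqref{slow}, the functions $U$, $U_1-\beta$, $W$, $W_1=2a''$ and $W_2=2(\psi'+\psi^2)$ tend to zero smoothly. All $U_l$ and $W_l$ are subexponential, because $1/a'$ is. It suffices to prove that $U_l=\OO(1)$ and $W_{l+1}=\OO(1)$ for every $l$, since then all derivatives of $U$ and $W$ in $(p,a)$ are bounded.

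We know this for $l\leq1$. Let $l\geq2$ and assume it for all smaller indices. Put
\[
Y=U_l,\qquad\mu=\tfrac12W_{l+1}.
\]
Then $\ov Y=\partial_a^la=0$, and $Y=0$ over $\partial\Sigma$. We apply $\partial_a^l$ to the first equation in \eqref{UW}. By the Leibniz rule, the left side becomes
\[
WU_{l+2}+\big(l+\tfrac12\big)W_1U_{l+1}+\tfrac{l^2}2W_2U_l+\sum_{i=3}^lc_iW_iU_{l+2-i}+\tfrac12W_{l+1}U_1
\]
with constants $c_i$. By Eq.~\eqref{chain} and the induction hypothesis, this equals
\begin{equation}\label{left}
Y_{zz}+2l\psi Y_z+\tfrac{l^2}2W_2Y+\mu U_1+\OO(1).
\end{equation}

For the right side we first differentiate $\zeta$. For $i\geq1$, the derivative $\partial_a^i\zeta$ is the sum of $2WU_1U_{i+1}=2a'U_1\partial_zU_i$ and a polynomial in $W,\dots,W_i$ and $U_1,\dots,U_i$. Hence $\partial_a^i\zeta=\OO(1)$ for $i<l$. For $i=l$, the terms of the polynomial that contain $U_l$ are constant multiples of $W_1U_1Y$ and $WU_2Y$. Both $W_1U_1$ and $WU_2=a'\partial_zU_1$ tend to zero smoothly. Thus
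\[
\partial_a^l\zeta=\epsilon_1Y_z+\epsilon_2Y+\OO(1),\qquad\text{where }\epsilon_1,\epsilon_2\to0\text{ smoothly}.
\]
Let $\G_u$ and $\G_\zeta$ be the partial linearizations of $\G$ at $(U,\zeta)$. The chain rule gives
\begin{equation}\label{right}
\partial_a^l\big(\G[U,\zeta]\big)=\G_uY+\G_\zeta\,\partial_a^l\zeta+\OO(1).
\end{equation}
The coefficients of $\G_u$ converge smoothly to those of $L$. The operator $\G_\zeta$ is of first order along $\Sigma$, with coefficients $\OO(1)$. Equating \eqref{left} and \eqref{right}, we find for every $j$ that
\[
\|PY+\mu\beta\|_{j,z}\leq o(1)\big(\|Y\|_{j+2,z}+\|\mu\|_{j,z}\big)+C .
\]
Lemma \ref{linear}(1) with $\gamma=0$ shows that $Y$ and $\mu$ are $\OO(1)$. This closes the induction.
\end{proof}

\subsection{Degenerate Case: Calculation of the Rate}

In this subsection $\Sigma$ is closed.

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
Put $\rho=a(f)$, so that $\tau=U(p,\rho)$. By Proposition \ref{smooth} and the inverse function theorem, $\rho$ is a smooth defining function with $\rho=\tau/\beta+O(\tau^2)$. Integrating $a'=-\sqrt{W(a)}$ gives Eq.~\eqref{exact}.

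Next we compare the level sets of $f$ with Foliation B. Fix a small $a>0$ and put $h=U(\cdot,a)-h_a$, so that $\ov h=0$. Let $\|h\|$ be the $C^{2,\alpha}(\Sigma)$ norm, and measure error terms in $C^{0,\alpha}(\Sigma)$. Eqs.~\eqref{G0} and \eqref{UW} and Proposition \ref{smooth} give
\[
\theta^+[U(\cdot,a)]=\tfrac12W_1\beta+O(a|W_1|+W).
\]
Both $U(\cdot,a)$ and $h_a$ are $O(a)$ in $C^{2,\alpha}$. So we also have
\[
\theta^+[U(\cdot,a)]=\vartheta(a)+Lh+O(a\|h\|).
\]
Therefore
\begin{equation}\label{compare}
Lh+\big(\vartheta-\tfrac12W_1\big)=\tfrac12W_1(\beta-1)+O(a\|h\|+a|W_1|+W).
\end{equation}
The map $(h,t)\mapsto Lh+t$ is an isomorphism from $\{\ov h=0\}\times\R$ onto $C^{0,\alpha}(\Sigma)$. For small $a$ it follows that
\begin{equation}\label{close}
\|h\|\leq C(|W_1|+W).
\end{equation}
Now take the mean of Eq.~\eqref{compare}. The terms $Lh$ and $\beta-1$ drop out, and we get $|W_1-2\vartheta|\leq C(a|W_1|+W)$. Hence
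\[
|W_1-2\vartheta|\leq C(a|\vartheta|+W).
\]
Since $W(0)=0$, Gronwall's inequality gives $W(s)\leq C\int_0^s|\vartheta|$. Integrating the last display then proves Ineq.~\eqref{WTheta}.

Finally, $\partial_a\sqrt W=-\psi\to0$, so $|W_1|+W=o(\sqrt W)$. By Ineq.~\eqref{close}, $|s-\rho|=o(\sqrt{W(\rho)})$. On the interval between $\rho$ and $s$ we therefore have $\sqrt W=(1+o(1))\sqrt{W(\rho)}$, and the integral of $W^{-1/2}$ over this interval is $o(1)$. Together with $|\nabla f|=|\nabla\rho|/\sqrt{W(\rho)}$, this proves Eq.~\eqref{inB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $\lambda>0$, then $2\Theta=\lambda s^2+O(s^3)$ and $s/\tau$ is smooth and positive up to $\Sigma$. So Eq.~\eqref{rate} follows from Theorem \ref{thm1}(1).

Let $\lambda=0$. As $\vartheta$ has one sign, Ineq.~\eqref{WTheta} reads $W=(2+O(s))\Theta$. Since $W>0$, we get $\vartheta\geq0$ and $\Theta>0$. Eq.~\eqref{rate} now follows from Eq.~\eqref{inB}, because $f\to\infty$ and $|\nabla s|\to1/\beta$.

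If $\vartheta=bs^m+O(s^{m+1})$, then $b>0$ and $W=\frac{2b}{m+1}a^{m+1}(1+O(a))$. Since $W$ is smooth, $W^{-1/2}$ is $a^{-(m+1)/2}$ times a smooth function. Integrating the Taylor formula for this function, we can write Eq.~\eqref{exact} as
\[
f=A_1(\rho)\rho^{-\frac{m-1}2}+B\log\rho+c,\qquad A_1(0)=\frac1{m-1}\sqrt{\frac{2(m+1)}b},
\]
with $A_1$ smooth. The logarithm can occur only for odd $m$. The quotient $\rho/\tau$ is smooth and equals $1/\beta$ on $\Sigma$. For odd $m$, the function $\tau^{(m-1)/2}\log(\rho/\tau)$ is smooth and vanishes on $\Sigma$. This gives Eq.~\eqref{finite}.
\end{proof}

\section{Dependence on the Solution}\label{dependence}

Let $f$ and $\tilde f$ be two solutions as in Section \ref{end}, with the same $\Sigma$. We again allow $\partial\Sigma\neq\emptyset$. Quantities belonging to $\tilde f$ carry a tilde. For closed $\Sigma$, the following proposition contains Theorem \ref{thm3}.

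\begin{proposition}\label{difference}
After a suitable constant is added to $\tilde f$, the following holds.
\begin{enumerate}
\item $u-\tilde u=\OO(e^{-\gamma z})$ for every $\gamma<\kappa$.
\item For $0<\delta<\kappa-\rl$ we have $|f-\tilde f|\leq e^{-\delta\max(f,\tilde f)}$ at all points of $\Omega\cap V$ where $\max(f,\tilde f)$ is large enough.
\item If $f\leq\tilde f$ near $\Sigma$, then $u=\tilde u$ for large $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\lambda>0$, we translate $\tilde f$ so that the constants $A_0$ in Proposition \ref{strict} agree. The claim then follows from that proposition.

Let $\lambda=0$. We compare the two solutions at equal values of $a$. Put
\[
Y=U-\tilde U,\qquad\omega=W-\tilde W,\qquad\mu=\tfrac12\partial_a\omega ,
\]
and regard these as functions on the cylinder through $a=a(z)$. Then $\ov Y=0$. By Proposition \ref{smooth}, $E(z)=\|Y\|_{j+2,z}+\|\mu\|_{j,z}$ is bounded.

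Subtract the two equations \eqref{UW}. By Eq.~\eqref{chain}, the difference of the left sides is $Y_{zz}+\omega\tilde U_2+\mu\tilde U_1$. On the right we use the mean value theorem and
\[
\zeta-\tilde\zeta=a'(U_1+\tilde U_1)Y_z+\omega\tilde U_1^2 .
\]
Since $\tilde U_2=\OO(1)$, while $a'$ and $\tilde U_1-\beta$ tend to zero smoothly, we obtain
\[
\|PY+\mu\beta\|_{j,z}\leq o(1)E(z)+C\|\omega\|_{j,z}.
\]
Now $\omega_z=2a'\mu$ and $\omega\to0$, and $\int_z^\infty|a'|=a(z)\to0$. Hence
\[
\|\omega\|_{j,z}\leq o(1)\sup_{t\geq z}E(t).
\]
Lemma \ref{linear}(2) shows that $Y$, $\mu$ and $\omega$ are $\OO(e^{-\gamma z})$ for every $\gamma<\kappa$.

Define $\tilde z(z)$ by $\tilde a(\tilde z)=a(z)$. As $1/W$ is subexponential,
\[
\frac{d\tilde z}{dz}=\sqrt{W/\tilde W}=(1-\omega/W)^{-1/2}=1+\OO(e^{-\gamma z})\qquad\text{for every }\gamma<\kappa .
\]
Adding a constant to $\tilde f$ shifts $\tilde z$ and leaves $\tilde U$ and $\tilde W$ unchanged. So we can arrange that $\tilde z-z=\OO(e^{-\gamma z})$. Since $u(p,z)-\tilde u(p,\tilde z)=Y$, this proves (1).

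(2) Choose $\gamma<\kappa$ and $\epsilon>0$ with $\delta+\rl+\epsilon<\gamma$. The function $u-\tilde u$ vanishes over $\partial\Sigma$, so (1) gives $|u-\tilde u|\leq C\beta e^{-\gamma z}$. By Lemma \ref{harnack}(2), $-\tilde u_z\geq\beta e^{-(\rl+\epsilon)z}$. For large $z$ and interior $p$ it follows that
\[
\tilde u(p,z+e^{-\delta z})<u(p,z)<\tilde u(p,z-e^{-\delta z}).
\]
Thus $|f-\tilde f|\leq e^{-\delta f}$ wherever $f$ is large. The same holds with $f$ and $\tilde f$ exchanged.

(3) If $f\leq\tilde f$, then $\phi=\tilde u-u\geq0$ for large $z$. This function lies in the kernel of an operator asymptotic to $P$. By the strong maximum principle it is either zero or positive over the interior of $\Sigma$. In the second case Lemma \ref{harnack}(2) contradicts (1), because $\kappa>\rl$.
\end{proof}

\section{Sharpness of the Estimates}\label{sharp}

\subsection{The Exponent}

\begin{proof}[Proof of Theorem \ref{thm4}(1)]
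Let $\gamma>0$ be different from $\re\sqrt{\lambda'}$ for all eigenvalues $\lambda'$ of $L$. Then $(\sigma^2-L)^{-1}$ is bounded on all of $L^2(\Sigma)$ for $\sigma$ in a thin strip around $\re\sigma=-\gamma$. The construction leading to Ineq.~\eqref{green} gives a bounded right inverse of $P$ from $e^{-\gamma z}C^{0,\alpha}$ to $e^{-\gamma z}C^{2,\alpha}$ on $\Sigma\times\R$. By extension and restriction we get a right inverse $T_\gamma$ on $C_{z_0}$. By translation invariance, its norm can be taken independent of $z_0$.

First take $\rl<\gamma<\min\{\kappa,2\rl\}$. By Ineq.~\eqref{Q}, the map
\[
h\mapsto T_\gamma Q[\beta e^{-\rl z}+h]
\]
is a contraction of the unit ball of $e^{-\gamma z}C^{2,\alpha}(C_{z_0})$ when $z_0$ is large. Its fixed point gives a solution $u=\beta e^{-\rl z}+h$ of Eq.~\eqref{cyl}.

Next let $L\varphi=\lambda'\varphi$ with $\varphi\neq0$ and $\re\sqrt{\lambda'}=\kappa$. Take $\varphi$ real if $\lambda'$ is real. The function $v=\re(\varphi e^{-\sqrt{\lambda'}z})$ solves $Pv=0$. It is $\OO(e^{-\kappa z})$, but it is not $o(e^{-\kappa z})$. For $\gamma$ slightly larger than $\kappa$, the map
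\[
h\mapsto T_\gamma\big(Q[u+v+h]-Q[u]\big)
\]
is a contraction in the same way. It gives a second solution $\tilde u=u+v+o(e^{-\kappa z})$.

Both solutions are smooth by elliptic regularity, and both equal $\beta e^{-\rl z}+o(e^{-\rl z})$ in $C^1$. So they are the graphs of blowup solutions $f$ and $\tilde f$ with $f-\tilde f\to0$. At the point $(p,u(p,z))$, the difference $|f-\tilde f|$ is comparable to $e^{\rl z}|u-\tilde u|$. This proves the first claim.

Suppose that $e^{-\rl f}$ and $e^{-\rl\tilde f}$ were both $C^r$ for some $r>r_*$. Then $u-\tilde u$ would be a $C^r$ function of $p$ and $\rho=e^{-\rl z}$, of size $O(\rho^{r_*})$. If $r_*$ is not an integer, Taylor's theorem gives $u-\tilde u=o(\rho^{r_*})$. This contradicts the choice of $v$.
\end{proof}

\subsection{Product Examples}

\begin{proof}[Proof of Theorem \ref{thm4}(2) and (3)]
Let $(\Sigma,g_\Sigma)$ be closed and connected. Let $\vartheta(\tau)=O(\tau^2)$ be smooth and let $K$ be a constant. Consider the data
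\[
g=d\tau^2+g_\Sigma,\qquad k=K\,d\tau^2+\frac{\vartheta(\tau)}{n-1}\,g_\Sigma .
\]
Then $L=-\Delta_\Sigma$, $\lambda=0$ and $\beta=1$. Foliations A and B coincide, and the leaves have expansion $\vartheta$ whatever the value of $K$. For a decreasing function $f(\tau)$ put $y=1+f'/\sqrt{1+f'^2}$. Eq.~\eqref{jang} becomes
\begin{equation}\label{ode}
y'=\vartheta+Ky(2-y),\qquad -f'=\frac{1-y}{\sqrt{y(2-y)}} .
\end{equation}
A solution with $y>0$ for $\tau>0$ and $y=O(\tau^2)$ gives a blowup solution.

For (2), take $K=0$, $y=1-(1+W)^{-1/2}$ and $\vartheta=y'$. Then $-f'=W^{-1/2}$.

For (3), write $t=1/\tau$ and set
\[
y_1=e^{-t}\big(\sin^2t+\exp(-e^t)\big),\qquad\vartheta=\frac{dy_1}{d\tau}+y_1(2-y_1).
\]
These functions are smooth and vanish to infinite order at $\tau=0$. If $K=-1$, then $y_1$ solves Eq.~\eqref{ode}. With $\epsilon=\exp(-e^{t-\pi})$, the corresponding solution satisfies
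\[
f\geq c\int_{t-\pi}^t\frac{x^{-2}e^{x/2}\,dx}{\sqrt{\sin^2x+\epsilon}}\geq c'\,t^{-2}e^{t/2}\log\frac1\epsilon\geq 2e^t
\]
for large $t$. If $K=0$, then $\Theta$ solves Eq.~\eqref{ode}, and
\[
\Theta\geq\int_0^\tau y_1\geq\int_t^\infty x^{-2}e^{-x}\sin^2x\,dx\geq c\,t^{-2}e^{-t}.
\]
The corresponding solution satisfies $f\leq C+C\int_1^tx^{-1}e^{x/2}\,dx\leq C'e^{t/2}$. By Theorem \ref{thm3}, the bounds stated in (3) hold for all blowup solutions on these two data sets.
\end{proof}

\subsection{Schwarzschild Time Symmetric Case}

On the horizon of the $3$-dimensional Schwarzschild slice of mass $1$, we have $L=-\Delta_\Sigma+\frac14$. Its eigenvalues are $\frac14(1+l(l+1))$ for $l\geq0$. Thus $\lambda=\frac14$ and $r_*=\sqrt3$. Every blowup solution, symmetric or not, satisfies
\[
f=-2\log\tau+c+O(\tau^\gamma)\qquad\text{for all }\gamma<\sqrt3-1 .
\]
By Theorem \ref{thm4}(1), there is a blowup solution on a collar for which this fails for every $\gamma>\sqrt3-1$.

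\section{Application to Uniqueness}\label{uniqueness}

\subsection{Proof of Theorem \ref{thm5}}

Suppose that $f-\tilde f$ is not constant. After exchanging $f$ and $\tilde f$ if necessary, we have $T=\sup_\Omega(f-\tilde f)\in(0,\infty]$. The difference $f-\tilde f$ solves a linear, locally uniformly elliptic equation with no zeroth order term. By the strong maximum principle, $T$ is not attained in $\Omega$.

Take points $x_i\in\Omega$ with $f(x_i)-\tilde f(x_i)\to T$. Since $T>0$, the hypothesis at infinity lets us assume that $x_i\to x_\infty\in\partial\Omega$. After passing to a subsequence, we are in one of two cases. In each case we show that $T$ is attained in $\Omega$, which is a contradiction.

\medskip
\emph{Case 1: one of $f(x_i)$, $\tilde f(x_i)$ tends to $+\infty$ or $-\infty$.} Replacing $(f,\tilde f,k)$ by $(-\tilde f,-f,-k)$ if necessary, we may assume that the limit is $+\infty$. Then $x_\infty$ lies in a component $\Sigma$ of $\partial_+\Omega$, possibly on its boundary. By Proposition \ref{difference}(2), $T$ is finite and equals the constant added to $\tilde f$ in that proposition. Since $f\leq\tilde f+T$, Proposition \ref{difference}(3) shows that $f=\tilde f+T$ on a nonempty open subset of $\Omega$.

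\medskip
\emph{Case 2: both $f(x_i)$ and $\tilde f(x_i)$ converge.} Then $T$ is finite and $x_\infty\in\Gamma$. Replace $\tilde f$ by $\tilde f+T$. Now $f\leq\tilde f$, and $f(x_i)$ and $\tilde f(x_i)$ have the same limit $z_\infty$.

Use the coordinates \eqref{wedge} near $x_\infty$. The closures of the two graphs have boundary $\{\xi=\eta=0\}$ and lie in $\{|\eta|\leq\xi\}$. Near $X_0=(x_\infty,z_\infty)$ they are therefore given by
\[
\eta=h(y,\xi,z)\qquad\text{and}\qquad\eta=\tilde h(y,\xi,z),\qquad\xi\geq0 .
\]
The functions $h$ and $\tilde h$ are smooth and vanish at $\xi=0$.

Fix $(y,\xi,z)$ close to $X_0$ with $\xi>0$. As a function of $\eta$, the difference $f-z$ vanishes only at $\eta=h$, and it tends to $\pm\infty$ as $\eta\to\pm\xi$. So $f>z$ exactly where $\eta>h$, and the same holds for $\tilde f$ and $\tilde h$. It follows that $h\geq\tilde h$. It also follows that the upward normals of both graphs point towards decreasing $\eta$, so $h$ and $\tilde h$ solve the same quasilinear elliptic equation.

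Write $x_i=(y_i,\xi_i,\eta_i)$. Then
\[
h(y_i,\xi_i,f(x_i))=\eta_i=\tilde h(y_i,\xi_i,\tilde f(x_i)).
\]
Dividing by $\xi_i$ and letting $i\to\infty$, we get $\partial_\xi h=\partial_\xi\tilde h$ at $X_0$. Thus $h-\tilde h$ is a nonnegative solution of a linear uniformly elliptic equation with bounded coefficients, and it vanishes together with its gradient at a boundary point. The Hopf lemma and the strong maximum principle give $h\equiv\tilde h$ near $X_0$. Hence the two graphs meet over $\Omega$, so the supremum is attained there. This proves Theorem \ref{thm5}. \qed

\subsection{A Remark on the Penrose-like Inequality}

The Penrose-like inequality in \cite{yu} assumes one of two extra conditions on the solution, called Conditions 1 and 2 there. In the notation of \cite{yu}, they are used only to ensure that
\[
4-\big(\ov H-q(\ov e_3)\big)\sqrt{|\Sigma'|/\pi}>0
\]
on cross sections $\Sigma'$ far out on the cylindrical end.

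On the level sets $\Sigma'=\{f=z\}$, the formula for $\ov H-q(\ov e_3)$ in \cite{yu} reads $\sqrt{1+|\nabla f|^2}\,\theta^+[u(\cdot,z)]+o(1)$. Proposition \ref{strict} gives
\[
\theta^+[u(\cdot,z)]=(1+o(1))\lambda\beta\rho,\qquad|\nabla f|=\frac{1+o(1)}{\rl\beta\rho}.
\]
So $\ov H-q(\ov e_3)\to\rl$ uniformly. In the setting of that inequality we have $\lambda|\Sigma|\leq4\pi$ by \cite{ams}, and the expression above tends to $4-\sqrt{\lambda|\Sigma|/\pi}\geq2$. Neither condition is therefore needed. Much stronger Penrose inequalities, proved by other methods, are given in the preprints \cite{abkk,openai}.

\subsection{Conclusion}

At any MOTS, the blowup of a solution of Jang's equation is determined by the initial data up to a vertical translation and a decaying term. At an outermost MOTS the rate is $\int_s(2\Theta)^{-1/2}$, and the blowup solution with given behavior at infinity is unique. When $\vartheta$ changes sign arbitrarily close to $\Sigma$, Theorems \ref{thm1} and \ref{thm3} still hold, but no formula in terms of $\vartheta$ alone can give the rate. We have not treated the endpoint exponent $r=r_*$, nor characterized the degenerate non-outermost MOTSs that carry a blowup solution.

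\begin{thebibliography}{99}

\bibitem{as} D.~Adams and L.~Simon, \emph{Rates of asymptotic convergence near isolated singularities of geometric extrema}, Indiana Univ. Math. J. 37 (1988).

\bibitem{agmon} S.~Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. 15 (1962).

\bibitem{an} S.~Agmon and L.~Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. 16 (1963).

\bibitem{allard1} W.~K.~Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).

\bibitem{allard2} W.~K.~Allard, \emph{On the first variation of a varifold: boundary behavior}, Ann. of Math. 101 (1975).

\bibitem{abkk} B.~Allen, E.~Bryden, D.~Kazaras and M.~Khuri, \emph{Proof of the spacetime Penrose inequality with suboptimal constant in the asymptotically flat and asymptotically hyperboloidal regimes}, preprint (2025).

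\bibitem{split} \emph{An alternative proof of Bartnik's cosmological splitting conjecture via Busemann functions and center manifolds}, arXiv:2612.26184.

\bibitem{ams} L.~Andersson, M.~Mars and W.~Simon, \emph{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys. 12 (2008).

\bibitem{am} L.~Andersson and J.~Metzger, \emph{The area of horizons and the trapped region}, Comm. Math. Phys. 290 (2009).

\bibitem{bcn} H.~Berestycki, L.~Caffarelli and L.~Nirenberg, \emph{Inequalities for second-order elliptic equations with applications to unbounded domains I}, Duke Math. J. 81 (1996).

\bibitem{cww} R.~M.~Chen, S.~Walsh and M.~H.~Wheeler, \emph{Center manifolds without a phase space for quasilinear problems in elasticity, biology, and hydrodynamics}, arXiv:1907.04370.

\bibitem{em} M.~Eichmair and J.~Metzger, \emph{Jenkins--Serrin-type results for the Jang equation}, J. Differential Geom. 102 (2016); arXiv:1205.4301.

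\bibitem{galloway} G.~Galloway, \emph{Rigidity of marginally trapped surfaces and the topology of black holes}, Comm. Anal. Geom. 16 (2008).

\bibitem{hk} Q.~Han and M.~Khuri, \emph{Existence and blow-up behavior for solutions of the generalized Jang equation}, Comm. Partial Differential Equations 38 (2013); arXiv:1206.0079.

\bibitem{jang} P.~S.~Jang, \emph{On the positivity of energy in general relativity}, J. Math. Phys. 19 (1978).

\bibitem{kirch} K.~Kirchg\"assner, \emph{Wave-solutions of reversible systems and applications}, J. Differential Equations 45 (1982).

\bibitem{metzger} J.~Metzger, \emph{Blowup of Jang's equation at outermost marginally trapped surfaces}, Comm. Math. Phys. 294 (2010); arXiv:0711.4753.

\bibitem{mielke} A.~Mielke, \emph{Reduction of quasilinear elliptic equations in cylindrical domains with applications}, Math. Methods Appl. Sci. 10 (1988).

\bibitem{openai} OpenAI, \emph{The spacetime Penrose inequality and enclosing area}, preprint (2026), github.com/openai/math.

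\bibitem{sy} R.~Schoen and S.-T.~Yau, \emph{Proof of the positive mass theorem II}, Comm. Math. Phys. 79 (1981).

\bibitem{xu} D.~Xu, \emph{The spacetime Penrose inequality: conditional results for stable MOTS and general trapped surfaces}, arXiv:2512.04137.

\bibitem{yu} W.~Yu, \emph{Blowup rate control for solution of Jang's equation and its application on Penrose inequality}, arXiv:1906.08841.

\bibitem{zhao} K.-W.~Zhao, \emph{On blowup of regularized solutions to Jang equation and constant expansion surfaces}, arXiv:2112.02490.

\end{thebibliography}

\end{document}
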